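\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={140mm,220mm},centering]{geometry}

\newcommand{\An}{\mathbf{An}}
\newcommand{\Fin}{\mathbf{Fin}_\pi}
\newcommand{\CA}{\mathbf{CptAn}}
\newcommand{\CAp}{\mathbf{CptAn}_\pi}
\newcommand{\CT}{\mathbf{CptTopos}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}
\newenvironment{slogan}{\begin{center}\itshape}{\end{center}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
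\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\title{Codensity and compact Hausdorff $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Compact Hausdorff spaces are the algebras for the codensity monad of finite
sets.  We prove the corresponding theorem in homotopy theory, where sets
become anima (homotopy types) and finite sets become $\pi$-finite anima.  The
algebras are exactly the compact Hausdorff $\infty$-toposes: the bounded
$\infty$-toposes whose map to the point, along with all its iterated
diagonals, satisfies proper base change for truncated objects.  Neither
coherence nor the existence of a point is assumed.  On the way we prove a
conjecture of Scholze, that the algebras are also the compact Hausdorff
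condensed anima with profinite homotopy groups in positive degrees.  The main
tool is a Whitehead theorem for proper maps of $\infty$-toposes.
\end{abstract}

\tableofcontents

\begin{quote}
\emph{It has long been an axiom of mine that the little things are infinitely
the most important.}
\end{quote}
---Arthur Conan Doyle, A Case of Identity (1891)

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Kennison and Gildenhuys~\cite{KG} showed that ultrafilters form the codensity
monad of finite sets, and Manes~\cite{Manes} showed that the algebras for this
monad are the compact Hausdorff spaces.  Leinster~\cite{Lei} drew the moral
that compactness can be generated mechanically from finiteness.  He gave
analogues for vector spaces and for families, and asked how far the pattern
extends.

Here we extend it to homotopy theory.  An anima is \demph{$\pi$-finite} if it
is truncated, has finitely many components, and has finite homotopy groups.
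The inclusion $\Fin \hookrightarrow \An$ of $\pi$-finite anima has a codensity
monad
\[
T(E) = \lim_{E \to N,\ N \in \Fin} N.
\]
On sets it is the ultrafilter monad, and on connected anima it is profinite
completion in the sense of Sullivan.  We determine its algebras.

In higher category theory, the role of a topological space is played by an
$\infty$-topos.  A space $X$ is compact Hausdorff when the maps $X \to *$ and
$X \to X \times X$ are proper.  The diagonal of an $\infty$-topos need not be
an embedding, so it has a nontrivial diagonal of its own, and so on.  We call
a bounded $\infty$-topos $X$ \demph{compact Hausdorff} if all the maps
\[
X \to *, \qquad X \to X \times X, \qquad X \to X^{S^1}, \qquad
X \to X^{S^2}, \qquad \ldots
\]
are proper (Definition~\ref{defn:ch}).  Our main result,
Theorem~\ref{thm:main}, is that such an $\infty$-topos is the same thing as a
$T$-algebra structure on an anima, namely its anima of points:
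\begin{slogan}
the algebras for the codensity monad of $\Fin \hookrightarrow \An$\\
are the compact Hausdorff $\infty$-toposes.
\end{slogan}
The definition mentions neither points nor finite objects, and most of the
work lies in producing them.

The proof passes through a second description of the algebras.
Section~\ref{sec:anima} introduces compact Hausdorff condensed anima, and
Section~\ref{sec:codensity} proves a conjecture of Scholze~\cite{Sch}:
\begin{slogan}
the $T$-algebras are the compact Hausdorff condensed anima\\
whose groups $\pi_n$ are profinite for all $n \geq 1$.
\end{slogan}
This is the easier half of the argument.  The different treatment of $\pi_0$
and the other $\pi_n$ may look artificial, but the main theorem explains it:
these are exactly the objects that come from compact Hausdorff
$\infty$-toposes.

Section~\ref{sec:toposes} collects the basic facts on proper maps.
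Section~\ref{sec:whitehead} contains the central step, a Whitehead theorem.  It
says that a compact Hausdorff map is an equivalence on all truncated objects
as soon as it looks like one to subobjects and to $\pi$-finite coefficients.
In Section~\ref{sec:main} we deduce that
\begin{slogan}
a compact Hausdorff $\infty$-topos whose underlying space is\\
totally disconnected is profinite,
\end{slogan}
and we obtain the main theorem by descent.

\paragraph*{History and related work}
The programme of~\cite{Lei} has been pursued for ordinary categories by
Ad\'amek and Sousa~\cite{AS}, Di~Liberti~\cite{DL}, and Lenke, Wittrock, Milius
and Urbat~\cite{LWMU}, among others.  The question for anima was raised on
MathOverflow.  In his answer~\cite{Sch}, Scholze introduced compact Hausdorff
condensed anima, stated that they are monadic over anima for a different
monad, stated the truncated case of Proposition~\ref{propn:stone}, and
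proposed Theorem~\ref{thm:scholze} as a guess.  I know of no earlier proof of
it.  The embedding of profinite anima into condensed anima goes back to
Barwick and Haine~\cite{BH}, and its image has been studied by
Kaminski~\cite{Kam}.  Thus, Section~\ref{sec:anima} mostly supplies proofs of
known statements.

Proper and separated maps of ordinary toposes were studied by Moerdijk and
Vermeulen~\cite{MV}, who showed that a pointed, hyperconnected, separated
topos classifies a profinite group.  Henry~\cite{Hen1,Hen2} obtained finite
objects in separated toposes without assuming a point.  Our
Lemma~\ref{lemma:galois} adapts the argument of Moerdijk and Vermeulen, and
starts an induction that reaches all higher levels.

For $\infty$-toposes, properness is due to Lurie (\cite{HTT}, Section~7.3).
The truncated form used here appears in Martini and Wolf~\cite{MW}, and
descent along surjections of compact Hausdorff spaces is treated by
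Haine~\cite{Hai}.  Lurie characterized the profinite $\infty$-toposes among the
bounded \emph{coherent} ones (\cite{SAG}, Appendix~E).  The reconstruction
theorems of~\cite{BGH,MY} also start from coherent data.  A compact Hausdorff
$\infty$-topos need not be coherent, as the unit interval shows.

\paragraph*{Notation}
From now on, `category' means $\infty$-category and `topos' means
$\infty$-topos.  A map of toposes is a geometric morphism, and $\Map(X,Y)$ is
the anima of such maps.  We write $X_{\leq n}$ for the category of
$n$-truncated objects of $X$, and $\Sub(V)$ for the poset of subobjects of
$V$.  An \demph{open} of $X$ is a subobject of $1$, and a \demph{cover} is a
jointly effective epimorphic family.  An anima and the corresponding constant
object of a topos have the same name.  A \demph{Stone space} is a totally
disconnected compact Hausdorff space, and $\beta I$ is the space of
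ultrafilters on a set $I$.  We assume the axiom of choice.

\section{Compact Hausdorff anima}
\label{sec:anima}

Let $\mathcal{B}$ be the category of spaces $\beta I$ and continuous maps.  It
is the Kleisli category of the ultrafilter monad.  Manes's theorem therefore
identifies compact Hausdorff spaces $K$, via $K \mapsto \Map(-,K)$, with the
set-valued presheaves on $\mathcal{B}$ satisfying the following condition.

\begin{defn}
A \demph{compact Hausdorff anima} is a functor
$A\colon \mathcal{B}^{\mathrm{op}} \to \An$ such that for every set $I$, the
map $A(\beta I) \to A(*)^I$ is an equivalence.  We write $|A| = A(*)$, and
$\CA$ for the category of compact Hausdorff anima.
\end{defn}

The category $\CA$ is closed under small limits and objectwise truncations,
and $|\cdot|$ preserves limits and reflects equivalences.  In particular,
$\pi_0 A$ is a compact Hausdorff space, and for $a \in |A|$ and $n \geq 1$,
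the group $\pi_n(A,a) = \pi_0\Omega^n_a A$ is a compact Hausdorff group.

Call a map $A' \to A$ \demph{surjective} if it is so on $\pi_0$.  It is then
surjective on components at every $\beta I$, so $A$ is the objectwise colimit
of its \v{C}ech nerve.  By the Yoneda lemma, every $A$ receives a surjection
from some $\beta I$.  Hence $A$ is the objectwise colimit of a hypercover by
such spaces, and mapping anima in $\CA$ are small.

\begin{remark}
This agrees with the definition in~\cite{Sch}.  A condensed anima $A$ is
determined by its restriction to $\mathcal{B}$.  Scholze requires that
$\pi_0 A$ be compact Hausdorff, and likewise the relative homotopy group
$\pi_0(S \times_A A^{S^n})$ for each map $S \to A$ from a Stone space.  Our
condition implies his, by the closure properties above.  Conversely, his
conditions imply that $A(\beta I) \to A(*)^I$ is bijective on $\pi_0$ and on
each $\pi_n$ at each basepoint.
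\end{remark}

A \demph{profinite anima} is an object $P$ of $\Pro(\Fin)$.  Stone spaces are
examples, so $P$ defines a presheaf $\Map_{\Pro}(-,P)$ on $\mathcal{B}$.  When
$P = N$ is $\pi$-finite, its value at $\beta I$ is the colimit of $N^J$ over
the finite quotients $J$ of $I$.  Comparing homotopy groups shows that this is
$N^I$.  We therefore have a limit-preserving functor $\Pro(\Fin) \to \CA$,
which we suppress from the notation.  To study it, we use the following device.

\begin{lemma} \label{lemma:device}
Let $\theta\colon \Phi \to \Psi$ be a map of presheaves of $n$-truncated anima
on some category.  Suppose that every object $A$ admits an augmented
simplicial object $A_\bullet \to A$, sent to a limit diagram by both $\Phi$
and $\Psi$, such that $\theta_{A_0}$ is an equivalence.  Then $\theta$ is an
equivalence.
\end{lemma}

\begin{proof}
Suppose that all components of $\theta$ have $k$-truncated fibres, where
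$k \geq -1$.  A fibre of $\theta_A$ is the totalization of fibres $F^m$ of the
maps $\theta_{A_m}$, with $F^0$ contractible.  Compute it using the coface
maps only.  For $m \geq 1$, the $m$th map in the resulting tower is a base
change of $(F^m)^{\Delta^m} \to (F^m)^{\partial\Delta^m}$, so is
$(k-1)$-truncated.  Hence all components of $\theta$ have $(k-1)$-truncated
fibres.  Descending induction finishes the proof.
\end{proof}

\begin{lemma} \label{lemma:limits}
Let $A = \lim A_i$ be a cofiltered limit in $\CA$.  Then:
\begin{enumerate}
\item $\pi_0 A \cong \lim \pi_0 A_i$;
\item $\colim \Map(A_i,N) \simeq \Map(A,N)$ for every $\pi$-finite $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may index by a directed poset in which each element has finitely many
predecessors.  Recursively choose Stone spaces $S_i$ and surjections
\[
S_i \to A_i \times_{\lim_{j<i} A_j} \lim_{j<i} S_j.
\]
A compatible family of points of the $A_j$, indexed by any downward closed
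set, can be lifted to the $S_j$ one index at a time.  So the maps
$S_i \to A_i$ and $\lim S_i \to A$ are surjective.

For~(i), compactness shows that $\lim S_i \to \lim\pi_0 A_i$ is surjective,
hence so is $\pi_0 A \to \lim \pi_0 A_i$.  In particular, a cofiltered limit
of nonempty objects of $\CA$ is nonempty.  Applying this to the objects of
paths in $A_i$ between two points of $A$ gives injectivity.

For~(ii), first consider $\Map_{\Pro}(S,N) \to \Map(S,N)$ for Stone spaces
$S$.  It is an equivalence when $S = \beta I$.  Both sides send the \v{C}ech
nerve of a surjection to a limit diagram.  For the left side, this is because
the surjection is a cofiltered limit of split surjections of finite sets, and
filtered colimits commute with totalizations of $n$-truncated anima.  By
Lemma~\ref{lemma:device}, the map is always an equivalence, so (ii) holds for
diagrams of Stone spaces.  Now apply Lemma~\ref{lemma:device} to the category
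of all diagrams $(A_i)$, using the \v{C}ech nerve of $(S_i) \to (A_i)$.
\end{proof}

Given a map $N' \to N$ and an object $M$ of $\Fin$, let $[N',M]_N \to N$ be
the map with fibre $\Map(N'_y,M)$ over $y \in N$.  Its domain is $\pi$-finite,
and for anima $B$ over $N$,
\begin{equation} \label{eq:exp}
\Map(B \times_N N', M) \simeq \Map_{/N}\bigl(B, [N',M]_N\bigr).
\end{equation}
Call $A \in \CA$ \demph{totally disconnected} if $\pi_0 A$ and all the groups
$\pi_n(A,a)$ are.

\begin{propn}[Barwick and Haine; Scholze] \label{propn:stone}
The functor $\Pro(\Fin) \to \CA$ is full and faithful, and its image consists
of the totally disconnected objects.
\end{propn}

\begin{proof}
It is full and faithful on $\Fin$, by Lemma~\ref{lemma:device} applied to
covers of $\pi$-finite anima by finite sets.  Lemma~\ref{lemma:limits}(ii)
extends this to $\Pro(\Fin)$.  Profinite anima are totally disconnected, by
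Lemma~\ref{lemma:limits}(i) applied to loop objects.  Note also
that~\eqref{eq:exp} passes from $\pi$-finite $B$ to profinite $B$, and then by
hypercovers to all $B \in \CA$.

Let $A$ be totally disconnected.  The left exact functor $\Map(A,-)$ on $\Fin$
defines a profinite anima $\hat A = \lim N_i$ and a map $A \to \hat A$.  We
show that the fibre $D$ over any point of $\hat A$ is trivial.

First, $D$ is totally disconnected.  Indeed, by the long exact sequence, each
fibre of $\pi_n D \to \pi_n A$ ($n \geq 0$) is empty or the quotient of a
profinite group by a closed subgroup.  Second, $D \to *$ is the limit of the
maps $A \times_{N_i} * \to \hat A \times_{N_i} *$.  By~\eqref{eq:exp} and
Lemma~\ref{lemma:limits}(ii), it follows that $M \simeq \Map(D,M)$ for all
$\pi$-finite $M$.

Taking $M$ to be a finite set shows that $\pi_0 D$ is a point.  If $D$ is
nontrivial, let $G = \pi_n D$ be its first nontrivial homotopy group.  Then
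$\tau_{\leq n} D = K(G,n)$, and a nontrivial finite quotient $H$ of $G$ gives a
nonconstant map $D \to K(H,n)$.  This is a contradiction.
\end{proof}

\section{Compact Hausdorff anima via codensity}
\label{sec:codensity}

As in Section~2 of~\cite{Lei}, the \demph{codensity monad} $T$ of
$\Fin \hookrightarrow \An$ is the monad induced by the functor
\[
\An \to \Fun(\Fin,\An)^{\mathrm{op}}, \qquad E \mapsto \hat E = \Map(E,-)
\]
and its right adjoint.  This functor lands in the full subcategory
$\Pro(\Fin)$ of left exact functors.  So $T$ is also induced by the adjunction
between $E \mapsto \hat E$ and $|\cdot|\colon \Pro(\Fin) \to \An$.  The Stone
space $\pi_0 \hat E$ has one clopen set for each subset of $\pi_0 E$, so it is
$\beta\pi_0 E$.

Let $\CAp$ be the full subcategory of $\CA$ consisting of those $A$ for which
$\pi_n(A,a)$ is profinite for all $n \geq 1$ and $a \in |A|$.  Whenever
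$A \in \CAp$ and $S \to \pi_0 A$ is a map from a Stone space, write
\[
A_S = A \times_{\pi_0 A} S.
\]
Then $\pi_0 A_S = S$, and the homotopy groups of $A_S$ are among those of $A$.
Hence $A_S$ is profinite, by Proposition~\ref{propn:stone}.

\begin{thm}[Scholze's conjecture] \label{thm:scholze}
The functor $|\cdot|\colon \CAp \to \An$ is monadic, and its monad is the
codensity monad of $\Fin \hookrightarrow \An$.
\end{thm}

\begin{proof}
First we show that $E \mapsto \hat E$ is a left adjoint; that is, the map
\begin{equation} \label{eq:free}
\Map(\hat E, A) \to \Map(E, |A|)
\end{equation}
is an equivalence for all $A \in \CAp$.  This holds when $A$ is profinite, by
Proposition~\ref{propn:stone}.  It holds when $A$ is a compact Hausdorff
space, by the universal property of $S = \beta\pi_0 E$.  In general,
therefore, \eqref{eq:free} lies over the set of continuous maps
$S \to \pi_0 A$.  Its fibre over one such map is
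\[
\Map_{/S}(\hat E, A_S) \to \Map_{/|S|}(E, |A_S|),
\]
which is an equivalence since $A_S$ and $S$ are profinite.  The left adjoint
lands in the full subcategory $\Pro(\Fin)$, so the induced monad is $T$.

Now we apply the monadicity theorem (\cite{HA}, Theorem~4.7.3.5).  The functor
$|\cdot|$ reflects equivalences.  Let $A_\bullet$ be a simplicial object of
$\CAp$ such that $|A_\bullet|$ is split, and let $A$ be its objectwise
colimit.  Every functor preserves split colimits, so
\[
A(\beta I) \simeq \colim |A_\bullet|^I \simeq |A|^I.
\]
Thus $A \in \CA$.  The map $|A_0| \to |A|$ has a section, so each
$\pi_n(A,a)$ is a Hausdorff quotient of a homotopy group of $A_0$, and is
therefore profinite.  Hence $A$ is a colimit in $\CAp$, preserved by
$|\cdot|$.
\end{proof}

\begin{examples}
If a profinite group $G$ acts continuously on a compact Hausdorff space $K$,
then the objectwise homotopy quotient of $K$ by $G$ is a $T$-algebra.  Its
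space of components is $K/G$, and its fundamental groups are the stabilizers.
On the other hand, the objectwise classifying anima of the compact group
$\mathbb{R}/\Z$ belongs to $\CA$ but not to $\CAp$.
\end{examples}

\section{Compact Hausdorff toposes}
\label{sec:toposes}

We now introduce the other side of the correspondence.  A topos is
\demph{bounded} if it is the limit of its $n$-localic reflections.  We use
three consequences of the definition (see \cite{SAG}, Section~A.7.1).  Bounded
toposes are closed under small limits.  A topos $X$ is bounded if and only if
$\Map(-,X)$ inverts every map that is an equivalence on truncated objects.  In
that case, $\Map(W,X) \simeq \lim\Map(W_i,X)$ for every cocone $(W_i \to W)$
such that $W_{\leq n} \simeq \lim (W_i)_{\leq n}$ for all $n$.

\begin{defn} \label{defn:ch}
A map of toposes $f\colon X \to Y$ is \demph{proper} if for all maps
$Y'' \xrightarrow{y} Y' \to Y$, the base change transformation
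$y^* f'_* \to f''_* x^*$ is an equivalence on truncated objects.  Here
$f'\colon X' \to Y'$ and $f''\colon X'' \to Y''$ are the pullbacks of $f$, and
$x\colon X'' \to X'$ is the projection.

The map $f$ is \demph{compact Hausdorff} if it and all its iterated diagonals
are proper.  A topos $X$ is \demph{compact Hausdorff} if it is bounded and
$X \to *$ is compact Hausdorff.  These toposes form a full subcategory $\CT$
of the category of toposes.
\end{defn}

In the language of~\cite{MW}, our proper maps are those that are $n$-proper
for all finite $n$.  Requiring base change for untruncated objects as well
would exclude the classifying topos of $\Z/2$.

Proper maps are stable under composition and base change, hence so are compact
Hausdorff maps.  Factoring a map through its graph gives the usual
\demph{cancellation} property: if $g$ and $gf$ are compact Hausdorff, so is
$f$.

Let $p\colon X \to Y$ be proper.  Then $p_*$ preserves filtered colimits of
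$n$-truncated objects, by base change along the map $Y \to \Fun(I,Y)$ whose
inverse image is $\colim_I$.  Also, for opens $O$ of $X$ and $W$ of $Y$,
\begin{equation} \label{eq:closed}
p_*(O \cup p^*W) = p_*O \cup W.
\end{equation}
Indeed, both sides contain $W$, and by base change they agree on its closed
complement.

Call a map $p$ \demph{surjective} if $p^*$ reflects effective epimorphisms.
Considering iterated diagonals shows that $p^*$ then reflects equivalences
between truncated objects.

\begin{lemma} \label{lemma:descent}
Let $p\colon X_0 \to X$ be proper.
\begin{enumerate}
\item The map $p$ is surjective if and only if $p_*\emptyset = \emptyset$.
Hence proper surjections are stable under base change.
\item If $p$ is surjective, with \v{C}ech nerve $X_\bullet$, then
$X_{\leq n} \simeq \Tot\,(X_\bullet)_{\leq n}$ for all $n$.
\item If $p$ is surjective and $f\colon X \to Y$ is a map with $fp$ proper,
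then $f$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), suppose that $p_*\emptyset = \emptyset$.  By~\eqref{eq:closed} in the
slice over an object $V$, any subobject $W \subseteq V$ with $p^*W = p^*V$ is
all of $V$.  So $p$ is surjective.  The converse holds because
$p^*p_*\emptyset = \emptyset$.

For~(ii), totalizations of $n$-truncated objects are finite limits, so $p^*$
preserves them.  It also reflects equivalences between such objects.  The base
changes of $p$ satisfy the Beck--Chevalley condition, by properness.  These
are the hypotheses of the descent criterion dual to Corollary~4.7.5.3
of~\cite{HA}.

For~(iii), part~(ii) expresses each truncated object of $X$ as a finite limit
of objects $p_*G$ with $G$ truncated.  Base change for $f$ holds at $p_*G$,
since it holds for $p$ and $fp$.  The same argument applies to every pullback
of $f$.
\end{proof}

\begin{lemma} \label{lemma:cofiltered}
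Let $(p_i\colon X_i \to Y)$ be a cofiltered system of proper maps, with proper
transition maps $p_{ji}\colon X_j \to X_i$.  Then its limit $p\colon X \to Y$
is proper, and for truncated $F \in X_i$,
\[
p_* \pr_i^* F \simeq \colim_{j \geq i}\, p_{j*} p_{ji}^* F.
\]
\end{lemma}

\begin{proof}
As a category, $X$ is the limit of the $X_i$ along the direct image functors
(\cite{HTT}, Theorem~6.3.3.1).  These preserve filtered colimits of
$n$-truncated objects.  So such colimits are computed componentwise in $X$,
and $p_*$ preserves them.  For the same reason, the objects
$\colim_k p_{kj*}p_{ki}^*F$ form a compatible family as $j$ varies.  It is the
universal compatible family receiving a map from the lax family
$(p_{ji}^*F)_j$, so it is $\pr_i^*F$.  This proves the formula.

All this remains true after pullback, so base change for $p$ holds at the
objects $\pr_i^*F$.  It then holds at every truncated $G$, since
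$G \simeq \colim_i \pr_i^*\pr_{i*}G$.
\end{proof}

\begin{examples} \label{egs:toposes}
(i) Let $K$ be a compact Hausdorff space.  By Section~7.3 of~\cite{HTT}, the
map $\Shv(K) \to *$ is proper, closed immersions are proper, and $\Shv$
preserves finite limits of compact Hausdorff spaces.  Hence $\Shv(K) \in \CT$.

(ii) For any map $N' \to N$ in $\Fin$, the map $\An_{/N'} \to \An_{/N}$ is
proper.  Indeed, base change can be checked locally, and each pullback of this
map is locally of the form $\Fun(U,Y) \to Y$ with $U \in \Fin$.  The direct
image is the limit over $U$.  Since $U$ has a cell structure with finite
skeleta, this is a finite limit on $n$-truncated objects, and so commutes with
inverse images.

(iii) For a profinite anima $P = \lim N_i$, put $\Shv(P) = \lim \An_{/N_i}$.
This topos is bounded, and has its usual meaning if $P$ is a Stone space.
Since $\Map(X,\An_{/N}) \simeq \Gamma(X,N)$, the functor $\Shv$ has a left
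adjoint $X \mapsto \hat X$, where $\hat X$ corepresents $\Gamma(X,-)$ on
$\Fin$.  The formula in Lemma~\ref{lemma:cofiltered} shows that $\Shv$ is full
and faithful.

Any map $P \to Q$ of profinite anima is a cofiltered limit of maps
$N_i \to M_i$ in $\Fin$, and then $P = \lim Q \times_{M_i} N_i$.  So
$\Shv(P) \to \Shv(Q)$ is proper, by~(ii) and Lemma~\ref{lemma:cofiltered}.
Its diagonals have the same form, so it is compact Hausdorff.  In particular,
$\Shv(P) \in \CT$.
\end{examples}

\begin{lemma} \label{lemma:space}
Let $X \to *$ be a compact Hausdorff map.  Then the opens of $X$ form the
topology of a compact Hausdorff space $K$.  The canonical map
$h\colon X \to \Shv(K)$ is compact Hausdorff and surjective, and
$\Sub(V) \cong \Sub(h^*V)$ for all $V \in \Shv(K)$.
\end{lemma}

We call $K$ the \demph{underlying space} of $X$.

\begin{proof}
Let $K$ be the locale of opens of $X$.  It is compact, since global sections
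preserve directed unions of opens.  Products of toposes are tensor products of
presentable categories, and these commute with truncation (\cite{HA},
Examples~4.8.1.19 and~4.8.1.22).  So the locale of opens of $X \times X$ is
$K \times K$.  By~\eqref{eq:closed},
$\Delta_*\Delta^*W = \Delta_*\emptyset \cup W$ for each such open $W$, which
says that the diagonal of $K$ is closed.  A compact locale with closed
diagonal is regular, and so is a compact Hausdorff space (\cite{Joh},
Section~III.1).

The map $h$ is compact Hausdorff by cancellation.  The comparison
$\Sub(V) \to \Sub(h^*V)$ is bijective for opens $V$.  It is therefore
bijective for all $V$, since both sides send colimits to limits.  In
particular, $h$ is surjective.
\end{proof}

\section{A Whitehead theorem}
\label{sec:whitehead}

Here we prove a criterion for a compact Hausdorff map to be an equivalence on
truncated objects.  The plan is to change base until the map has a section,
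and then to use an induction in which passing to the loop topos gains one
level of truncation.  We begin with two lemmas that do not involve properness.

\begin{lemma} \label{lemma:generators}
Let $f\colon X \to Y$ and $y\colon Y' \to Y$ be maps of toposes.  Then
$X \times_Y Y'$ is generated under colimits by the objects $U \times_E V$,
where $E \in Y$, $U \in X_{/f^*E}$ and $V \in Y'_{/y^*E}$, all pulled back to
$X \times_Y Y'$.
\end{lemma}

\begin{proof}
We use Deligne's site for the oriented fibre product (compare~\cite{BGH}).
Present the three toposes as left exact localizations of presheaves on small
full subcategories $C_X$, $C_Y$, $C_{Y'}$, closed under finite limits and
preserved by $f^*$ and $y^*$.  Let $C$ be the category of triples $(U,E,V)$ as
in the statement, with entries in these subcategories.  There are left exact
functors into $C$ given by
\[
i_X(U) = (U,1,1), \qquad i_Y(E) = (f^*E,E,y^*E), \qquad i_{Y'}(V) = (1,1,V),
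\]
and natural maps $i_X f^* \leftarrow i_Y \to i_{Y'} y^*$.  Let $W$ be the
largest subtopos of $\PSh(C)$ in which these natural maps are invertible and
the three functors define maps to $X$, $Y$ and $Y'$.  We obtain a map
$r\colon W \to X \times_Y Y'$.

The left exact functor $(U,E,V) \mapsto U \times_E V$ defines a map
$s\colon X \times_Y Y' \to W$, and $rs \simeq \mathrm{id}$.  So $s^*$ is
essentially surjective.  Since $C$ generates $W$ under colimits, the result
follows.
\end{proof}

Let $n \geq -1$.  Call a map $f\colon X \to Y$ \demph{$n$-simple} if for every
$V \in Y$, every $n$-truncated object of $X_{/f^*V}$ is pulled back from
$Y_{/V}$.

\begin{lemma} \label{lemma:simple}
Let $f\colon X \to Y$ be a map of toposes.
\begin{enumerate}
\item Suppose that for every $V \in Y$, every $n$-truncated $F \in X_{/f^*V}$
is covered by objects pulled back from $Y_{/V}$.  Then for all such $V$ and
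$F$, the counit $f^*f_*F \to F$, formed in the slices, is an equivalence.  In
particular, $f$ is $n$-simple.
\item If $f$ is $n$-simple, so is every base change of $f$.
\item If $f$ is $n$-simple, $n \geq 0$, and $\sigma$ is a section of $f$, then
$\sigma$ is $(n-1)$-simple.
\item If $f$ is $n$-simple and has a section $\sigma$, then
$G \simeq f_*f^*G$ for all $(n+1)$-truncated $G \in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), the hypothesis implies that the counit is an effective epimorphism.
We induct on the truncation level $k \leq n$ of $F$, for all $V$ at once; the
case $k = -2$ is trivial.  Put $G = f_*F$.  The object $f^*G \times_F f^*G$ is
$(k-1)$-truncated over $f^*(G \times_V G)$.  By adjunction, its direct image
is the diagonal $G \to G \times_V G$, and its counit is the diagonal of
$f^*G \to F$.  By induction, then, $f^*G \to F$ is also a monomorphism.

For~(ii), let $F$ be an $n$-truncated object of $X \times_Y Y'$.  It is
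covered by objects $U \times_E V$ as in Lemma~\ref{lemma:generators}.  Let
$U'$ be the $n$-truncation of $U$ in $X_{/f^*E}$.  Any map
$U \times_E V \to F$ factors through $U' \times_E V$, since truncation is
stable under pullback.  As $f$ is $n$-simple, $U' \times_E V$ is pulled back
from $Y'$.  The same applies to each slice of $Y'$, so (i) gives the result.

For~(iii), let $V \in X$ and write $\tau_{\leq n}V \simeq f^*W$.  Then
$W \simeq \tau_{\leq n}\sigma^*V$.  Every $(n-1)$-truncated object over
$\sigma^*V$ is pulled back from some $G \to W$ (\cite{HTT}, Lemma~7.2.1.13).
It is therefore $\sigma^*(V \times_{f^*W} f^*G)$.

For~(iv), the section makes $f^*$ conservative.  So by~(i), $f^*$ is an
equivalence on the $n$-truncated objects of each slice, with inverse
$\sigma^*$.  Apply this to objects of paths in $G$.  It shows first that for
$V \in Y$, the map $\Map(V,G) \to \Map(f^*V,f^*G)$ is an equivalence on path
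anima.  Next, given $\alpha\colon f^*V \to f^*G$, the object of paths from
$\alpha$ to $f^*\sigma^*\alpha$ has a section after applying $\sigma^*$, and
so has a section.  Hence the map is also surjective on components.
\end{proof}

For the next two results, $Y$ is the topos of sheaves on a complete Boolean
algebra.  Thus, every object of $Y$ is covered by opens, every subobject is
complemented, and every $0$-truncated object is a coproduct of opens.  The
word \demph{locally} will mean after restriction to the members of a cover of
$Y$ by nonempty opens.  Each such restriction is again of the same kind.

A \demph{pointed $Y$-topos} is a compact Hausdorff map $q\colon Z \to Y$ with
a section $\sigma$.  By cancellation, $\sigma$ is compact Hausdorff.  Hence
the loop topos
\[
\omega\colon \Omega Z = Y \times_Z Y \to Y
\]
is again a pointed $Y$-topos, and base change gives
\begin{equation} \label{eq:loop}
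\sigma^*\sigma_* G \simeq \omega_*\omega^* G
\end{equation}
for truncated $G \in Y$.

\begin{lemma} \label{lemma:galois}
Let $(Z,q,\sigma)$ be a pointed $Y$-topos such that $q$ is $(-1)$-simple.
\begin{enumerate}
\item The map $\sigma$ is surjective, and every subobject in $Z$ is
complemented.
\item Let $F \in Z$ be $0$-truncated and let $a\colon 1 \to \sigma^*F$.  Then
there is a subobject $U \subseteq F$ such that $a$ defines a proper surjection
$Y \to Z_{/U}$, and $\sigma^*U$ is locally a constant finite set.
\item Suppose that over each open of $Y$, every torsor on $Z$ under a finite
group is trivial locally on $Y$.  Then $q$ is $0$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), write $\sigma_*\emptyset = q^*O$.  Then
$O = \sigma^*\sigma_*\emptyset = \emptyset$, so $\sigma$ is surjective.  Given
$W \subseteq F$ in $Z$, let $C$ be the complement of $\sigma^*W$ in
$\sigma^*F$, and form $\sigma_*C$ in the slice over $F$.  Then
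$\sigma_*C \cap W = \emptyset$ by surjectivity, and $\sigma_*C \cup W = F$
by~\eqref{eq:closed}.

For~(ii), the map $\sigma_a\colon Y \to Y_{/\sigma^*F} \to Z_{/F}$ is proper,
since $a$ is a complemented monomorphism.  Let $U$ be the complement of
$\sigma_{a*}\emptyset$.  Then $\sigma_a$ factors through a proper surjection
$Y \to Z_{/U}$.  Pulling back along $\sigma$ gives a proper surjection
\begin{equation} \label{eq:orbit}
\mu\colon \Omega Z \to Y_{/\sigma^*U}
\end{equation}
over $Y$.  Write $\sigma^*U$ as a coproduct of opens of $Y$.  Their preimages
cover $\Omega Z$, and $\omega_*$ preserves directed unions of opens, so
locally finitely many of the preimages suffice.  Since $\mu$ is surjective,
$\sigma^*U$ is locally a finite coproduct of opens, hence locally a constant
finite set.

For~(iii), take $F$, $a$ and $U$ as in~(ii), and work locally so that
$\sigma^*U = \{1,\ldots,m\}$.  Let $P \subseteq U^m$ be the complement of the
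union of the partial diagonals.  Then $P$ is a $\Sigma_m$-torsor and
$P \times \{1,\ldots,m\} \simeq P \times U$, as both statements can be checked
after applying $\sigma^*$.  By hypothesis, $P$ locally has a section, so $U$
is locally pulled back from $Y$.  As $a$ ranges over the local sections of
$\sigma^*F$, these objects $U$ cover $F$.  The same holds over each open of
$Y$, and every $V \in Y$ is covered by opens, so Lemma~\ref{lemma:simple}(i)
applies.
\end{proof}

Call a pointed $Y$-topos \demph{acyclic} if $q$ is $0$-simple and the unit
$K(\Z/p,m) \to q_*K(\Z/p,m)$ is an equivalence for all primes $p$ and all
$m \geq 0$.

\begin{propn} \label{propn:acyclic}
Let $(Z,q,\sigma)$ be an acyclic pointed $Y$-topos.  Then $\Omega Z$ is
acyclic, and $q$ is $n$-simple for all $n$.
\end{propn}

\begin{proof}
First we check the cohomological condition for $\Omega Z$.  Let $C$ be the
fibre of the map $H\Z/p \to \sigma_*H\Z/p$ of spectrum objects of $Z$.  Its
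terms are truncated, its homotopy sheaves vanish in positive degrees, and
$q_*C = 0$.  If $C \neq 0$, take the largest $m$ with $\pi_mC \neq 0$.  Then
$\pi_mC = \Omega^\infty\Sigma^{-m}C$ has trivial direct image.  But
$\pi_mC \simeq q^*q_*\pi_mC$ by $0$-simplicity, a contradiction.  So $C = 0$,
and \eqref{eq:loop} gives $K(\Z/p,m) \simeq \omega_*K(\Z/p,m)$ for all $m$.
In particular, $\Z/p$-torsors on $\Omega Z$ are trivial locally on $Y$.

Next we show that $\omega$ is $0$-simple.  It is $(-1)$-simple by parts~(iii)
and~(ii) of Lemma~\ref{lemma:simple}.  So by Lemma~\ref{lemma:galois}(iii), it
suffices to trivialize locally each torsor $P$ on $\Omega Z$ under a finite
group $G$.  Let $e$ be the section of $\omega$.  Locally, identify $e^*P$ with
$G$, and apply Lemma~\ref{lemma:galois}(ii) to $1 \in G$.  This gives
$U \subseteq P$, and we may assume that $e^*U$ is a constant subset $H$ of
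$G$.

Since $Y \to (\Omega Z)_{/U}$ is surjective, a subobject of $U$ whose
restriction along $e$ contains $1$ is all of $U$.  Applying this to
$U \cap Uh^{-1}$ shows that $Uh \subseteq U$ for all $h \in H$.  Hence $H$ is a
subgroup and $U$ is an $H$-torsor, trivialized along $e$.  Looping its
classifying map gives a homomorphism
\[
\mu\colon \Omega^2 Z \to Y_{/H}
\]
of group objects in toposes over $Y$.  This is the proper
surjection~\eqref{eq:orbit}, so $\mu \times_Y \mu$ is also surjective.  As
$\Omega^2Z$ is homotopy commutative, $H$ is abelian.  If $H \neq 1$, choose a
surjection $H \to \Z/p$.  The induced $\Z/p$-torsor is locally trivial, so the
composite $\Omega^2Z \to Y_{/(\Z/p)}$ is both trivial and surjective, which is
absurd.  Hence $H = 1$, and $U$ is a section of $P$.  This proves that
$\Omega Z$ is acyclic.

Finally, suppose inductively that for some $n \geq 0$, all acyclic pointed
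toposes over all complete Boolean algebras are $n$-simple.  Then $\omega$ is
$n$-simple.  Under~\eqref{eq:loop}, the counit $\sigma^*\sigma_*G \to G$ is
restriction along $e$, which is a retraction of the unit
$G \to \omega_*\omega^*G$.  By Lemma~\ref{lemma:simple}(iv), it is an
equivalence for $(n+1)$-truncated $G$.  Since $\sigma$ is surjective, it
follows that $F \simeq \sigma_*\sigma^*F$ for all $(n+1)$-truncated $F \in Z$.
Applying this also to $q^*\sigma^*F$ gives
\[
F \simeq \sigma_*\sigma^*F \simeq q^*\sigma^*F.
\]
The same holds over each open of $Y$, so $q$ is $(n+1)$-simple by
Lemma~\ref{lemma:simple}(i).
\end{proof}

We can now remove both the section and the hypothesis on the base.

\begin{thm} \label{thm:whitehead}
Let $g\colon X \to X'$ be a compact Hausdorff map of toposes.  Suppose that
$g$ is $(-1)$-simple, and that the unit $N \to g_*N$ is an equivalence for
every $\pi$-finite anima $N$.  Then $g^*$ is an equivalence on truncated
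objects.
\end{thm}

\begin{proof}
By Barr's theorem in Lurie's form (\cite{SAG}, Section~A.4), there is a
surjective map $Y \to X$, where $Y$ is the topos of sheaves on a complete
Boolean algebra.  It gives a section of the pullback
$q\colon Z = X \times_{X'} Y \to Y$, and shows that the projection $Z \to X$
is surjective.

The map $q$ is $(-1)$-simple by Lemma~\ref{lemma:simple}(ii), and
$N \simeq q_*N$ for $\pi$-finite $N$ by base change.  Taking $N = BG$ for
finite groups $G$, Lemma~\ref{lemma:galois}(iii) shows that $q$ is $0$-simple.
So $Z$ is acyclic, and $q$ is $n$-simple for all $n$.

Let $F \in X$ be truncated.  By base change, the counit $g^*g_*F \to F$ pulls
back to a counit of $q$, which is an equivalence by
Lemma~\ref{lemma:simple}(i).  Hence $g^*g_*F \simeq F$.  Taking
$N = \emptyset$ shows that $g$ is surjective, so the unit is also an
equivalence on truncated objects.
\end{proof}

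\section{Toposes via codensity}
\label{sec:main}

We first classify the compact Hausdorff toposes whose underlying space is
totally disconnected.  The general case will then follow by covering the
underlying space with a Stone space.

\begin{thm} \label{thm:profinite}
Let $X$ be a compact Hausdorff topos whose underlying space $K$ is a Stone
space.  Then the unit $g\colon X \to \Shv(\hat X)$ is an equivalence.
\end{thm}

\begin{proof}
Both toposes are bounded, and $g$ is compact Hausdorff by cancellation.  So it
is enough to verify the two hypotheses of Theorem~\ref{thm:whitehead}.

Call $U \in \Shv(\hat X)$ \demph{finite} if it is pulled back from a map
$N' \to N$ in $\Fin$ along some $\hat X \to N$.  The finite objects generate
$\Shv(\hat X)$ under colimits, by its description as a cofiltered limit.  Let
$U$ be finite and $M \in \Fin$.  By base change for $\An_{/N'} \to \An_{/N}$,
the anima $\Map(g^*U,M)$ is a fibre of
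\[
\Gamma(X,[N',M]_N) \to \Gamma(X,N),
\]
and similarly for $\Map(U,M)$.  The toposes $X$ and $\Shv(\hat X)$ have the
same sections of constant $\pi$-finite objects, so
\begin{equation} \label{eq:finite}
\Map(U,M) \simeq \Map(g^*U,M).
\end{equation}
Hence $M \simeq g_*M$.  In particular, $g$ is surjective.

It remains to show that the injection $\Sub(V) \to \Sub(g^*V)$ is bijective
for all $V$.  Both sides send colimits to limits, so we may take $V$ to be a
finite object $U$.  By~\eqref{eq:finite} with $M = \{0,1\}$, every
complemented subobject of $g^*U$ is in the image.  Now $X_{/g^*U} \to *$ is
compact Hausdorff, so $\Sub(g^*U)$ is the topology of a compact Hausdorff
space $L$.  It suffices to prove that $L$ is totally disconnected, and for
this it suffices that $L \to K$ have finite fibres.

Choose $m$ such that every fibre of $N' \to N$ has at most $m$ components.
Suppose that $m+1$ distinct points of $L$ lie over $k \in K$, and choose
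disjoint open neighbourhoods $W_0,\ldots,W_m \subseteq g^*U$ of them.  The
image of each $W_j \to 1$ is an open of $K$ containing $k$.  The image of
$W_0 \times \cdots \times W_m \to 1$ is the intersection of these opens, so the
product is nonempty.  On the other hand, the $W_j$ are pulled back from
disjoint subobjects of $\tau_{\leq 0}\,g^*U$, a locally constant sheaf of sets
with at most $m$ elements.  By the pigeonhole principle, their product is
empty.  This is a contradiction.
\end{proof}

Let $X \in \CT$, with underlying space $K$.  For a map $S \to K$ from a Stone
space, write $X_S = X \times_{\Shv(K)} \Shv(S)$.  This is a compact Hausdorff
topos.  The map $X_S \to \Shv(S)$ is surjective and $(-1)$-simple, by
Lemma~\ref{lemma:space} and stability under base change.  So the underlying
space of $X_S$ is $S$, and Theorem~\ref{thm:profinite} gives
\begin{equation} \label{eq:local}
X_S \simeq \Shv(P) \quad\text{for a profinite anima $P$ with $\pi_0P = S$.}
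\end{equation}

To go in the other direction, we need to assemble a topos from such pieces.

\begin{lemma} \label{lemma:assemble}
Let $A \in \CAp$ and $K = \pi_0A$.  There is a compact Hausdorff topos $X$
over $\Shv(K)$ such that $X \times_{\Shv(K)} \Shv(S) \simeq \Shv(A_S)$ over
$\Shv(S)$, naturally in Stone spaces $S$ over $K$.
\end{lemma}

\begin{proof}
Given a topos $Y$ and a left exact functor $\Phi\colon \Fin \to Y$, define a
topos $\Spec\Phi$ over $Y$ by the following universal property: a lift of
$w\colon W \to Y$ to $\Spec\Phi$ is a map $w^*\Phi(N) \to N$ in $W$, natural
in $N \in \Fin$.  This topos exists.  Indeed, left exact functors $\Fin \to W$
correspond to maps $W \to \PSh(\Fin)$ (\cite{HTT}, Proposition~6.1.5.2).  So
$\Spec\Phi$ is an oriented fibre product of $Y$ and $*$ over $\PSh(\Fin)$,
that is, the universal topos over both with a $2$-cell between the two
composites~\cite{BGH}.

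By its universal property, $\Spec$ commutes with base change and turns
filtered colimits into limits.  Also, $\Spec\Phi$ is bounded if $Y$ is, since
the objects $\Phi(N)$ and $N$ are truncated.

For any $f\colon Z \to Y$, the counit gives a map
\begin{equation} \label{eq:spec}
Z \to \Spec(N \mapsto f_*N).
\end{equation}
Suppose that $Z = Y_{/U}$ with $U \in \Fin$.  Then $f_*N$ is the constant
object $\Map(U,N)$, and natural maps $\Map(U,N) \to \Gamma(W,N)$ correspond to
points of $\Gamma(W,U)$ by the Yoneda lemma.  So \eqref{eq:spec} is an
equivalence.  It follows that it is also an equivalence for
$\Shv(P) \to \Shv(S)$, whenever $P = \lim N_i$ is profinite and $S = \pi_0P$.
For $P$ is the limit of the objects $S \times_{\pi_0N_i} N_i$, each of which
is constant over the pieces of a finite clopen partition of $S$; and by
Lemma~\ref{lemma:cofiltered}, $f_*N$ is the colimit of the corresponding
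direct images.

Now, for a compact Hausdorff space $L$ over $K$, let $\Phi_L(N)$ be the sheaf
on $L$ associated with the presheaf
\[
O \mapsto \Map(A \times_K \overline{O},\, N),
\]
where $\overline{O}$ is the closure of $O$ in $L$.  This sheaf is truncated,
and is left exact in $N$.  By Lemma~\ref{lemma:limits}(ii), its stalk at a
point over $k \in K$ is $\Map(A \times_K \{k\}, N)$.  So the natural map from
the pullback of $\Phi_K$ to $\Phi_L$ is an equivalence.  When $L = S$ is a
Stone space, comparing values on clopen sets identifies $\Phi_S(N)$ with the
direct image of $N$ along $\Shv(A_S) \to \Shv(S)$.

Put $X = \Spec\Phi_K$.  It is bounded, and \eqref{eq:spec} gives natural
equivalences
\[
\Shv(A_S) \simeq \Spec\Phi_S \simeq X \times_{\Shv(K)} \Shv(S).
\]
Choose $S \to K$ surjective.  Then $X \to \Shv(K)$ and each of its iterated
diagonals become proper after pullback along the proper surjection
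$\Shv(S) \to \Shv(K)$.  They are therefore proper, by
Lemma~\ref{lemma:descent}(iii).  Hence $X \in \CT$.
\end{proof}

For a topos $X$, define a presheaf $\Pt(X)$ on $\mathcal{B}$ by
\[
\Pt(X)(\beta I) = \Map(\Shv(\beta I), X).
\]
Its value at $*$ is the anima of points of $X$.  The functor $\Pt$ preserves
limits.  We have $\Pt(\Shv K) = K$ for compact Hausdorff spaces $K$, and
$\Pt(\Shv P) = P$ for profinite anima $P$.

\begin{thm} \label{thm:main}
The functor $\Pt$ is an equivalence $\CT \to \CAp$.  Hence the functor
$\CT \to \An$ sending a compact Hausdorff topos to its anima of points is
monadic, and its monad is the codensity monad of $\Fin \hookrightarrow \An$.
\end{thm}

\begin{proof}
Let $X \in \CT$, with underlying space $K$.  First we show that
$\Pt(X) \in \CAp$.  By~\eqref{eq:local}, for each $s\colon \beta I \to K$, the
presheaf $\Pt(X) \times_K \beta I$ is a profinite anima.  It follows that
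\[
\Pt(X)(\beta I) \to \Pt(X)(*)^I
\]
is an equivalence on the fibres over each $s \in K(\beta I) \cong K(*)^I$.  So
$\Pt(X) \in \CA$.  The fibres of $\Pt(X) \to K$ are connected profinite anima,
again by~\eqref{eq:local}.  Hence $\pi_0\Pt(X) = K$, and the other homotopy
groups are profinite.

Next, let $X' \in \CT$, with underlying space $K'$.  We show that
\begin{equation} \label{eq:ff}
\Map(X,X') \to \Map(\Pt X, \Pt X')
\end{equation}
is an equivalence.  Choose a surjection $S_0 \to K$ from a Stone space.  Its
\v{C}ech nerve $S_\bullet$ consists of Stone spaces.  Both sides
of~\eqref{eq:ff} send $X_{S_\bullet} \to X$ to a limit diagram: the left by
Lemma~\ref{lemma:descent}(ii) and boundedness of $X'$, and the right because
$\Pt(X_{S_0}) \to \Pt(X)$ is surjective.  So by~\eqref{eq:local}, we may
assume that $X = \Shv(P)$ with $P$ profinite.  Put $S = \pi_0P$.  Both sides
of~\eqref{eq:ff} lie over the set of continuous maps $S \to K'$, and the fibre
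over one such map is
\[
\Map_{/\Shv(S)}(\Shv(P), X'_S) \to \Map_{/S}(P, \Pt X'_S).
\]
All the objects here are profinite.  The map is therefore an equivalence,
since $\Pro(\Fin)$ embeds fully and faithfully into both toposes and $\CA$.

Finally, let $A \in \CAp$ and take $X$ as in Lemma~\ref{lemma:assemble}.  Then
$\Pt(X) \times_{\pi_0A} \beta I \simeq A \times_{\pi_0A} \beta I$, naturally
in $\beta I$ over $\pi_0A$.  Taking sections over each $\beta I$ gives
$\Pt(X) \simeq A$.  This proves the first statement, and the second follows
from Theorem~\ref{thm:scholze}.
\end{proof}

The free compact Hausdorff topos on an anima $E$ is thus $\Shv(\hat E)$.  When
$E$ is a set, this is the topos of sheaves on its Stone--\v{C}ech
compactification.  We also obtain a completeness theorem, and an analogue of
the fact that a continuous bijection of compact Hausdorff spaces is a
homeomorphism.

\begin{cor}
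The points of a compact Hausdorff topos jointly detect equivalences between
truncated objects.  A map of compact Hausdorff toposes is an equivalence if
and only if it induces an equivalence on anima of points.
\end{cor}

\begin{proof}
Let $X \in \CT$ and choose a surjection $\beta I \to \Pt(X)$.  The
corresponding map $p\colon \Shv(\beta I) \to X$ is proper by cancellation.  It
is surjective on underlying spaces, so $p_*\emptyset = \emptyset$ and $p$ is
surjective.  Since stalks detect equivalences of truncated sheaves on
$\beta I$, the first statement follows.  The second holds because monadic
functors reflect equivalences.
\end{proof}

\begin{remark}
No finite number of diagonals would suffice in Definition~\ref{defn:ch}.  The
nonempty fibres of the $j$th diagonal of $K(\Z,m)$ are copies of $K(\Z,m-j)$,
which has a cell structure with finite skeleta when $j < m$.  By the argument
of Examples~\ref{egs:toposes}(ii), the map $\An_{/K(\Z,m)} \to *$ and its
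first $m-1$ diagonals are proper.  But the anima of points is $K(\Z,m)$, and
this carries no $T$-algebra structure, since $\Z$ admits no profinite
topology.
\end{remark}

Our proof uses base change at every finite level of truncation.  For spaces,
compactness and the Hausdorff property are conditions on open sets alone, and
base change is a consequence.  Does Theorem~\ref{thm:main} remain true if the
maps in Definition~\ref{defn:ch} are only required to satisfy base change for
opens?  We do not know.

\end{document}
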